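\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{{\operatorname{HS}}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\bcal}{\mathcal B}
\newcommand{\hcal}{\mathcal H}
\newcommand{\kcal}{\mathcal K}
\newcommand{\tcal}{\mathcal T}
\newcommand{\ical}{\mathcal I}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}
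\numberwithin{equation}{section}

\title[Large deviations of random Bergman metrics]
{Large deviations of random Bergman metrics in the space of K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{December 2026. Mathematics Subject Classification (2020):
Primary 32Q15, 60F10. Secondary 32U15, 53D50, 58J65, 60B20.}

\begin{document}

\begin{abstract}
We answer the question of Ferrari--Klevtsov--Zelditch on the asymptotic action
of random Bergman metrics, for unitarily invariant ensembles on any polarized
K\"ahler manifold of dimension $n$. The heat kernel measures satisfy a large
deviations principle whose rate function combines the Aubin--Yau energy with
the squared oscillation of the potential. Passing from the weak topology to
small balls of the Mabuchi metric multiplies the rate by $n+1$ and adds an
explicit constant. We also characterize the functionals that occur as the action
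of some invariant ensemble. Neither the Mabuchi energy nor the Liouville action
is among them.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to compute the probability that a random Bergman
metric of high degree lies close to a prescribed K\"ahler metric. We do this, on
the logarithmic scale, for the heat kernel measures on the spaces of Bergman
metrics. We then determine all the functionals that can govern this probability
when the heat kernel is replaced by an arbitrary unitarily invariant measure.

We first describe the setting and the history of the problem. Let $(M,\omega)$ be
a compact connected K\"ahler manifold of dimension $n\ge1$, and let $(L,h)$ be a
Hermitian holomorphic line bundle with curvature $\omega$. Put
$\omega_u=\omega+\frac{\sqrt{-1}}{2\pi}\ddbar u$, $V=\int_M\omega^n$,
$\MA(u)=\omega_u^n/V$ and $\nu=\MA(0)$. The K\"ahler metrics in the class
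$[\omega]$ are parametrized by
$$
\kcal=\hcal/\R,\qquad \hcal=\{u\in C^\infty(M):\ \omega_u>0\}.
$$
We represent a point of $\kcal$ by the potential with $\sup u=0$. Then $\kcal$
lies in the space $\tcal$ of $\omega$-plurisubharmonic functions with
$\sup u=0$. The $L^1(\nu)$ distance makes $\tcal$ compact and induces the weak
topology on the currents $\omega_u$. We call it the {\it weak} distance.

The space $\hcal$ also carries the path metrics $d_p$ of the norms of
$L^p(\MA(u))$, $1\le p<\infty$ \cite{Da}. The metric $d_2$ is that of Mabuchi.
Let $d_\infty$ be the uniform distance, so that $d_1\le d_p\le d_\infty$. We call
$$
\dist_p(u,w)=\inf_{c\in\R}d_p(u,w+c),\qquad 1\le p\le\infty,
$$
the {\it strong} distances on $\kcal$.

Give $H^0(M,L^k)$ the inner product $\la s,s\ra=\int_M|s|^2_{h^k}d\nu$, and let
$N=N_k$ be its dimension. Throughout, $k$ is large enough that $L^k$ is very
ample. A positive operator $P$ on this space, with eigenvalues
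$e^{x_1}\ge\dots\ge e^{x_N}$ and orthonormal eigenvectors
$\sigma_1,\dots,\sigma_N$, defines the Bergman potential
\begin{equation}\label{phiP}
\vp_P=\frac1k\log K_P,\qquad K_P=\sum_{j=1}^Ne^{x_j}|\sigma_j|^2_{h^k}.
\end{equation}
The metric $\omega_{\vp_P}$ depends only on the class of $P$ in the symmetric space
$\bcal_k\simeq SL(N,\C)/SU(N)$ of positive operators modulo scalars. A
probability measure $\mu_k$ on $\bcal_k$ thus gives a measure on $\kcal$, which we
also denote by $\mu_k$. A sequence $\mu_k$ is an {\it invariant ensemble} if each
$\mu_k$ is invariant under unitary conjugation.

Ferrari--Klevtsov--Zelditch \cite{FKZ1} proposed to define path integrals over
$\kcal$ as limits of such measures. They asked whether a given sequence $\mu_k$
satisfies a large deviations principle (LDP) on $\kcal$, in terms of balls of the
Mabuchi metric, and with what rate function \cite[\S\S1.2, 3.2]{FKZ1}. This
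function is the action of the limiting theory. We use the local form of the
principle.

\begin{defin}
Fix one of the distances above, with open balls $B(u,\delta)$. The sequence $\mu_k$
has {\it asymptotic action} $S:\kcal\to[0,\infty]$ at speed $m_k\to\infty$ if, for
every $u\in\kcal$,
\begin{equation}\label{action}
\lim_{\delta\to0}\limsup_{k\to\infty}\frac{\log\mu_k(B(u,\delta))}{m_k}
=\lim_{\delta\to0}\liminf_{k\to\infty}\frac{\log\mu_k(B(u,\delta))}{m_k}=-S(u).
\end{equation}
\end{defin}

This implies the large deviations lower bound for open sets and the upper bound
for compact sets \cite[Theorem 4.1.11]{DZ}. In \cite{FKZ1} the limit is asked to
equal $-\inf_BS$ on each ball $B$. For lower semicontinuous $S$ that condition
implies \eqref{action}. For the strong distances we prove \eqref{action} and
make no claim about balls of fixed radius.

The basic example is the heat kernel measure $\mu_k^t$. It is the law at time $t$
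of the diffusion on $\bcal_k$ that starts at the identity and is generated by the
Laplacian of the metric $\Tr(P^{-1}dP)^2$. Klevtsov--Zelditch \cite{KZ} computed
its one and two point functions, and found that as $t\to\infty$ these become the
correlations of zeros of a random section. Other invariant ensembles were
studied in \cite{FKZ1,FKZ2}. For random zeros on Riemann surfaces an LDP was
proved by Zeitouni--Zelditch \cite{ZZ} and Zelditch \cite{Z2}. To our knowledge,
none has been proved for the heat kernel metrics, in any dimension.

Let $E$ be the Aubin--Yau (or Monge--Amp\`ere) energy,
$$
E(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_Mu\,\omega_u^j\wedge\omega^{n-j},
$$
extended to $\omega$-plurisubharmonic functions by decreasing limits. Put
$$
J(u)=\sup u-E(u),\qquad \osc u=\sup u-\inf u.
$$
Our main result is the following.

\begin{theo}\label{main}
Let $t_k>0$ and $m_k\to\infty$ be sequences for which the limits
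$$
\alpha=\lim\frac{k^2}{t_km_k},\qquad \beta=\lim\frac{kN_k}{m_k}
$$
exist and are finite. With the convention $0\cdot\infty=0$, put
$$
\ical(u)=\beta J(u)+\frac\alpha4(\osc u)^2 .
$$
\begin{enumerate}
\item[(i)] The measures $\mu_k^{t_k}$ satisfy the full LDP on $\tcal$, with speed
$m_k$ and good rate function $\ical$.
\item[(ii)] Suppose that $\gamma=\lim t_k/m_k$ also exists and is finite. Then for
each strong distance, and in particular for the Mabuchi distance, $\mu_k^{t_k}$ has
at speed $m_k$ the asymptotic action
$$
S(u)=(n+1)\,\ical(u)+\frac{n(n+1)(n+2)}{12}\,\gamma .
$$
\end{enumerate}
\end{theo}

No scaling of time is excluded. For any $t_k$ one may take $m_k=kN_k+k^2/t_k$ in
(i), add $t_k$ to this in (ii), and pass to a subsequence. For very short times the
action is a multiple of $(\osc u)^2$, rather than of the squared Mabuchi distance
that the Gaussian form of the heat kernel might suggest. In the Mabuchi scaling
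$t_k=tk^2N_k$ of \cite{KZ}, the weak action is $J$ at speed $kN_k$. The strong
action is then a positive constant at speed $t_k$, so the measures escape from
$\kcal$. When $M$ is the Riemann sphere, $J$ is the rate function of \cite{ZZ}.

The case of interest in two-dimensional gravity is a Riemann surface at a fixed
time. There $N_k\sim k\deg L$, and both terms of $\ical$ are present.

\begin{cor}
Let $n=1$ and fix $t>0$. For the Mabuchi distance, $\mu_k^t$ has at speed $k^2$ the
asymptotic action
$$
S(u)=\frac{\sqrt{-1}}{2\pi}\int_M\partial u\wedge\bar\partial u
+2\int_M(\sup u-u)\,\omega+\frac{(\osc u)^2}{2t}.
$$
For the weak distance the action is $S/2$.
\end{cor}

We turn to arbitrary invariant ensembles. For $u\in\kcal$, let $u_\tau$,
$0\le\tau\le1$, be the weak Mabuchi geodesic from $0$ to $u$. Let
$a_u:[0,1]\to\R$ be the decreasing rearrangement, with respect to $\nu$, of its
initial velocity $\dot u_0$. (For toric data, $a_u$ is the rearrangement of the
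difference of the Legendre transforms of the two endpoints.) It was pointed out in
\cite{FKZ1} that unitary invariance should reduce $\kcal$, by means of geodesics,
to the space of probability measures on $\R$. The next theorem makes this precise
for actions, and shows that monotonicity and semicontinuity are the only further
constraints.

\begin{theo}\label{class}
Fix a strong distance. A function $S:\kcal\to[0,\infty]$ is the asymptotic action
of some invariant ensemble, at some speed, if and only if
\begin{equation}\label{star}
S(u)=\lim_{\delta\to0}\ \inf\{S(w):\ w\in\kcal,\ a_w\le a_u+\delta\}
\qquad\text{for all }u\in\kcal.
\end{equation}
For the weak distance, the criterion is \eqref{star} together with $S(0)=0$.
\end{theo}

\begin{cor}\label{nogo}
Let $S$ be a finite asymptotic action of an invariant ensemble, for any of the
above distances and at any speed. Suppose that each $u\in\kcal$ has a density
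$g_u\in L^1(\nu)$ with $\frac d{d\ep}\big|_{\ep=0}S(u+\ep f)=\int_Mfg_u\,d\nu$ for
all $f\in C^\infty(M)$. Then $S$ is constant. In particular, $S$ is not, up to an
additive constant, a nonzero multiple of the Mabuchi energy, of the Calabi
functional or (for $n=1$) of the Liouville action.
\end{cor}

The difficulty is that $\vp_P$ depends on the eigenvectors of $P$ through the
whole Kodaira embedding. We show in Section \ref{REDUCTION} that a small ball about
$u$ may be replaced by a linear matrix inequality $P\le e^{k\delta}Q_u$, together with a
condition on one eigenvalue. The probability of this event involves the geometry
only through the eigenvalues of $Q_u$, that is, through the norming constants of a
basis orthogonal for both $0$ and $u$. Their asymptotics are known from work of
Berndtsson \cite{B}, Chen--Sun \cite{CS} and Darvas--Lu--Rubinstein \cite{DLR}.
Section \ref{HEAT} treats the resulting matrix problem for the heat kernel.

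The energy enters as the volume of a ball of sections, as in Berman--Boucksom
\cite{BB}. The factor $n+1$ appears because one section suffices to approximate a
potential weakly, while $n+1$ are needed to approximate its Monge--Amp\`ere
measure. Approximation in $d_1$ by $n+1$ Gaussian sections was recently used by
Hisamoto \cite{H} in the study of metric entropy.

\section{\label{BACKGROUND}Background results}

Unless stated otherwise we represent a point of $\bcal_k$ by the operator with
$x_1=0$. The phrase ``for large $k$'' and the constants $C$ may depend on $u$ and
$\delta$, but never on $P$ or $\mu_k$. We write $\|\cdot\|$ for the operator norm,
and $yw^*$ for the operator $s\mapsto\la s,w\ra y$.

For $u\in\kcal$, define a positive operator $Q_u$ on $H^0(M,L^k)$ by
$$
\|s\|_u^2:=\int_M|s|^2_{h^k}e^{-ku}d\nu=\la Q_u^{-1}s,s\ra .
$$
Let $q_1\ge\dots\ge q_N$ be its eigenvalues. Clearly
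\begin{equation}\label{order}
e^{-k\osc u}\le Q_u\le1,\qquad\text{and}\qquad
w\le u+\delta\ \Longrightarrow\ Q_w\le e^{k\delta}Q_u .
\end{equation}
The function $K_{Q_u}(z)=\sup_s|s(z)|^2_{h^k}/\|s\|_u^2$ is the Bergman kernel of
$\|\cdot\|_u$. The Tian--Catlin--Zelditch expansion \cite{Z1,MM} gives, for large $k$,
\begin{equation}\label{TCZ}
e^{ku}\le K_{Q_u}\le CNe^{ku}.
\end{equation}
Since $\int K_Pe^{-ku}d\nu=\Tr(Q_u^{-1}P)$, we obtain
\begin{equation}\label{dictionary}
\begin{aligned}
\vp_P\le u+\delta\ &\Longrightarrow\ P\le e^{k\delta}Q_u,\\
P\le\Lambda Q_u\ &\Longrightarrow\ \vp_P\le u+k^{-1}\log(C\Lambda N).
\end{aligned}
\end{equation}
Also $1\le\Tr P=\int K_Pd\nu$ and $K_P\le K_I\le CN$. Hence
\begin{equation}\label{sup}
0\le\sup\vp_P\le k^{-1}\log(CN)=o(1).
\end{equation}

\begin{lem}\label{spectrum}
For $u\in\kcal$ the function $a_u$ is continuous, $a_u(0)=0$, $a_u(1)=-\osc u$, and
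$$
\max_i\big|k^{-1}\log q_i-a_u(i/N)\big|\to0,\qquad
\log\det Q_u=-kN\,(J(u)+o(1)).
$$
\end{lem}

\begin{proof}
The geodesic is $C^1$ on $[0,1]\times M$ \cite{Ch,Bl}. The comparison principle
and convexity in $\tau$ give $\max(u,-\tau\osc u)\le u_\tau\le\tau u$. Therefore
$-\osc u\le\dot u_0\le0$, and the two bounds are attained at a minimum and at a maximum
of $u$, respectively. As $M$ is connected, the law of $\dot u_0$ has support
$[-\osc u,0]$. This proves the claims about $a_u$.

By \cite[Theorem 1.2(ii)]{DLR} and \cite[Theorem 1]{Da}, for every $p\ge1$,
$$
\frac1N\sum_i|k^{-1}\log q_i|^p\longrightarrow d_p(0,u)^p=\int_M|\dot u_0|^pd\nu .
$$
The numbers $k^{-1}\log q_i$ lie in $[-\osc u,0]$, so their empirical measure
converges to the law of $\dot u_0$. The quantile functions then converge on $(0,1)$.
They are monotone, take values in $[a_u(1),a_u(0)]$ and have a continuous limit, so
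they converge uniformly. For the determinant take $p=1$, and recall that
$d_1(0,u)=-E(u)$ when $u\le0$ \cite{Da}.
\end{proof}

We need three facts from pluripotential theory.
\begin{enumerate}
\item[(P1)] (Hartogs' lemma \cite{GZ}.) If $\omega$-plurisubharmonic functions $w_j$
converge to $w$ in $L^1$, then $\sup(w_j-v)\to\sup(w-v)$ for every continuous $v$.
Moreover $\tcal$ is bounded in $L^2(\nu)$.
\item[(P2)] (\cite{BK,GZ}.) Every $u\in\tcal$ is the limit of a decreasing sequence
$v_j\in\hcal$, and then $E(v_j)\to E(u)$.
\item[(P3)] (\cite[Theorems 3 and 5]{Da}.) If $w_j,u\in\hcal$ and $d_1(w_j,u)\to0$,
then $\MA(w_j)\to\MA(u)$ weakly and $\int|w_j-u|\,(\MA(w_j)+\MA(u))\to0$.
\end{enumerate}

Finally, $G$ will denote a GUE matrix, i.e., a standard Gaussian vector in the
Euclidean space of Hermitian $N\times N$ matrices with the Hilbert--Schmidt norm.
We use the bound $\E\|G\|\le C\sqrt N$, the Hoffman--Wielandt inequality and
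Gaussian concentration \cite{AGZ}.

\section{\label{REDUCTION}Reduction to norming constants and the actions of
invariant ensembles}

For $u\in\kcal$, $\delta>0$ and $r\ge1$, put
$$
A_k^r(u,\delta)=\{P\in\bcal_k:\ P\le e^{k\delta}Q_u,\ \ x_r\ge-k\delta\}.
$$
From now on, $r=1$ if the distance is the weak one and $r=n+1$ if it is a strong
one. We show that these sets are interchangeable with small balls.

\begin{lem}\label{inside}
Given $u$ and $\delta$, there is $\delta'>0$ such that, for large $k$, every $P$ whose
metric lies in $B(u,\delta')$ belongs to $A_k^r(u,\delta)$.
\end{lem}

\begin{proof}
Otherwise there is a sequence $P\notin A_k^r(u,\delta)$, with $k\to\infty$, whose
metrics converge to $u$. Thus $\vp_P+c_k\to u$ in $L^1$ for some constants $c_k$, and
in the strong case we may assume that the convergence holds in $d_1$. By (P1) and
\eqref{sup}, $c_k\to0$ and $\vp_P\le u+o(1)$. By \eqref{dictionary},
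$P\le e^{k\delta}Q_u$ for large $k$. This is a contradiction if $r=1$.

Let $r=n+1$. Write $\sigma_j=f_je^{\otimes k}$ in a local frame, and put
$F=\sum e^{x_j}|f_j|^2$. The Cauchy--Binet formula gives
$$
F^{n+1}\det\big(\partial_a\bar\partial_b\log F\big)
=\sum_{j_0<\dots<j_n}e^{x_{j_0}+\dots+x_{j_n}}|W_{j_0\dots j_n}|^2,
$$
where $W_{j_0\dots j_n}$ is the determinant of the $1$-jets of $f_{j_0},\dots,f_{j_n}$.
Each exponential on the right is at most $e^{x_{n+1}}$. The same identity with all
$x_j$ replaced by $0$ computes the volume form of $\vp_I$. Therefore
$K_P^{n+1}\MA(\vp_P)\le e^{x_{n+1}}K_I^{n+1}\MA(\vp_I)$, and
\begin{equation}\label{CB}
\int_Me^{(n+1)k\vp_P}\MA(\vp_P)\le(CN)^{n+1}e^{x_{n+1}}.
\end{equation}
Fix $\ep>0$. The open set $\{u>-\ep\}$ has positive $\MA(u)$-measure. By (P3) and
Chebyshev's inequality, the $\MA(\vp_P)$-measure of $\{\vp_P>-3\ep\}$ stays bounded
away from zero. Then \eqref{CB} gives $x_{n+1}/k\ge-3(n+1)\ep-o(1)$. For small $\ep$
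this is again a contradiction.
\end{proof}

The reverse inclusion is false, since $\vp_P$ may be far below $u$. It holds,
however, in measure. The idea is to apply a random unitary transformation that almost
preserves $Q_u$ and puts the top $r$ eigenvectors in general position.

\begin{prop}\label{rotation}
Given $u$ and $\delta$, for large $k$ every invariant probability measure $\mu_k$
satisfies
$$
\mu_k\big(B(u,(24n+12)\delta)\big)\ge\tfrac12\,\mu_k\big(A_k^r(u,\delta)\big).
$$
\end{prop}

\begin{proof}
Put $Q=Q_u$ and $\ep=e^{-3k\delta}$. Define a random unitary operator by
$$
R(G)=\exp Y(G),\qquad Y(G)=\sqrt{-1}\,\ep\,Q^{1/2}GQ^{1/2}.
$$
Conjugation by $R(G)$ preserves $\mu_k$ for each $G$. By Fubini's theorem it suffices
to show that, for each fixed $P\in A_k^r(u,\delta)$, the metric of $P'=RPR^*$ lies in
the ball with probability at least $1/2$.

The convex set $\Omega=\{\|G\|\le N\}$ has probability tending to $1$. Let
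$\|T\|_u=\|Q^{-1/2}TQ^{1/2}\|$ be the operator norm induced by $\|\cdot\|_u$. Since
$Q\le1$, we have $\|Y(G)\|_u\le\ep\|G\|$. For large $k$ and $G,G'\in\Omega$, the
exponential series therefore gives
\begin{equation}\label{expo}
\|R(G)\|_u\le2,\qquad \|R(G')-R(G)-Y(G'-G)\|_u\le2\ep^2N\|G'-G\|.
\end{equation}
The first bound means that $RQR^*\le4Q$. By \eqref{dictionary},
\begin{equation}\label{upper}
\vp_{P'}\le u+2\delta\qquad\text{on }\Omega.
\end{equation}

For the lower bound, let $\Sigma$ be the span of the top eigenvectors
$\sigma_1,\dots,\sigma_r$ of $P$. The orthogonal projection onto $\Sigma$ is at most
$e^{k\delta}P\le e^{2k\delta}Q$. Hence every unit vector $\sigma\in\Sigma$ satisfies
\begin{equation}\label{unit}
|Q^{1/2}\sigma|\ge e^{-k\delta},\qquad\|\sigma\|_u\le e^{k\delta}.
\end{equation}
Put $f=\big(\sum_{j\le r}|R\sigma_j|^2_{h^k}e^{-ku}\big)^{1/2}$. Then
\begin{equation}\label{lower}
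\vp_{P'}\ge u-\delta+2k^{-1}\log f.
\end{equation}
We claim that for all $z\in M$ and $\eta>0$,
\begin{equation}\label{smallball}
\Prob\big(G\in\Omega,\ f(z)\le\eta\big)\le(6\eta e^{4k\delta})^{2r-1}.
\end{equation}

To prove this, choose a unit vector $w$ such that
$|s(z)|_{h^k}=K_Q(z)^{1/2}|\la Q^{-1/2}s,w\ra|$ for all sections $s$. Let $\Phi(G)$ be
the linear form $\sigma\mapsto\la Q^{-1/2}R(G)\sigma,w\ra$ on $\Sigma$. By \eqref{TCZ},
$|\Phi(G)|\le f(z)$. Choose a real subspace $W\subset Q^{1/2}\Sigma$ of dimension
$2r-1$ on which $\la\cdot,w\ra$ is real. For $y\in W$ put
$$
G_y=yw^*+wy^*-\la y,w\ra ww^*.
$$
This operator is Hermitian and depends linearly on $y$. It satisfies $G_yw=y$ and
$\|G_y\|_\HS\le\sqrt2\,|y|$.

Suppose that $G$ and $G+G_y$ lie in $\Omega$, with $y\neq0$. Let $\sigma\in\Sigma$ be a
unit vector with $Q^{1/2}\sigma$ proportional to $y$. By \eqref{expo} and \eqref{unit},
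\begin{align*}
|\Phi(G+G_y)\sigma-\Phi(G)\sigma|
&\ge\ep|\la Q^{1/2}\sigma,y\ra|-3\ep^2Ne^{k\delta}|y|\\
&\ge e^{-4k\delta}(1-3Ne^{-k\delta})|y|\ \ge\ \tfrac13e^{-4k\delta}\|G_y\|_\HS .
\end{align*}
So the set $\{G\in\Omega:|\Phi(G)|\le\eta\}$ meets each translate of the
$(2r-1)$-dimensional space $\{G_y:y\in W\}$ in a set of diameter at most
$6\eta e^{4k\delta}$. The Gaussian density on that space is at most $1$, and
\eqref{smallball} follows from Fubini's theorem.

Let $r=1$, and take $\eta=e^{-5k\delta}$ in \eqref{smallball}. By Markov's
inequality, with probability tending to $1$ we have $f>\eta$ outside a set of
$\nu$-measure $e^{-k\delta/2}$. There $\vp_{P'}\ge u-11\delta$, by \eqref{lower}.
Together with \eqref{upper}, \eqref{sup} and the $L^2$ bound in (P1), this shows that
the weak distance to $u$ is at most $11\delta+o(1)$.

Let $r=n+1$. On $\Omega$ we have $f\le C\sqrt Ne^{k\delta}$, by \eqref{TCZ},
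\eqref{expo} and \eqref{unit}. The local weight of $h^ke^{-ku}$ varies by a bounded
factor on balls of radius $1/k$. Cauchy's estimates on such balls show that $f$ is
Lipschitz, with constant $Ck\sup f\le e^{2k\delta}$. Thus $\min f\le\eta\le1$ forces
$\nu\{f\le2\eta\}\ge C^{-1}(\eta e^{-2k\delta})^{2n}$. Integrating \eqref{smallball}
over $M$ gives
$$
\Prob(G\in\Omega,\ \min f\le\eta)\le
C\,\frac{(\eta e^{4k\delta})^{2n+1}}{(\eta e^{-2k\delta})^{2n}}
=C\eta\,e^{(12n+4)k\delta}.
$$
Take $\eta=e^{-(12n+5)k\delta}$. By \eqref{upper} and \eqref{lower},
$|\vp_{P'}-u|\le(24n+11)\delta$ everywhere, with probability tending to $1$. All
the estimates are uniform in $P$.
\end{proof}

Lemma \ref{inside} and Proposition \ref{rotation} give at once:

\begin{cor}\label{reduce}
For an invariant ensemble, neither of the double limits in \eqref{action} changes
when $B(u,\delta)$ is replaced by $A_k^r(u,\delta)$.
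\end{cor}

\begin{proof}[Proof of Theorem \ref{class}]
Suppose that an invariant ensemble has action $S$, and put
$$
s(u,\delta)=-\limsup_k m_k^{-1}\log\mu_k(A^r_k(u,\delta)).
$$
By Corollary \ref{reduce}, $s(u,\delta)$ increases to $S(u)$ as $\delta\downarrow0$. Let
$a_w\le a_u+\delta$. By Lemma \ref{spectrum}, for large $k$ each eigenvalue of $Q_w$ is
at most $e^{2k\delta}$ times the corresponding eigenvalue of $Q_u$. Hence some unitary
conjugation maps $A_k^r(w,\delta)$ into $A_k^r(u,3\delta)$, and
$S(w)\ge s(w,\delta)\ge s(u,3\delta)$. This proves one inequality in \eqref{star}. The
other follows by taking $w=u$. For the weak distance we have
$A_k^1(0,\delta)=\bcal_k$, so $S(0)=0$.

Conversely, assume \eqref{star} and take $m_k=k^2N_k^2$. Choose a countable family
$w_j$, $j\ge1$, such that the points $(w_j,S(w_j))$ are dense in the graph of $S$ over
$\{S<\infty\}$, where $\kcal$ has the uniform topology. Let $\pi_k^j$ be the invariant
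probability measure on the unitary orbit of $Q_{w_j}$ in $\bcal_k$. Choose
$j_k\to\infty$ so slowly that the first convergence in Lemma \ref{spectrum} is uniform
over the $w_j$ with $j\le j_k$. Set
$$
\mu_k=\sum_{j\le j_k}2^{-j}e^{-m_kS(w_j)}\pi_k^j+\theta_k\pi_k^0,
$$
where $\theta_k\ge0$ makes the total mass $1$. In the strong case, $\pi_k^0$ is the
invariant measure on the orbit $x_2=\dots=x_N=-k^2$. In the weak case it is the point
mass at $I$.

For small $\delta$ and large $k$ we have $\pi^0_k(A_k^r(u,\delta))=0$, except in the
weak case with $u=0$. In that case there is nothing to prove, since $S(0)=0$. If
$A_k^r(u,\delta)$ meets the orbit of $Q_{w_j}$ with $j\le j_k$, we may compare
eigenvalues. Lemma \ref{spectrum}, the monotonicity of $a_{w_j}$ and the uniform
continuity of $a_u$ then give $a_{w_j}\le a_u+2\delta$ for large $k$. Therefore
$$
m_k^{-1}\log\mu_k(A_k^r(u,\delta))\le-\inf\{S(w):a_w\le a_u+2\delta\}.
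$$

For the lower bound, let $S(u)<\infty$. Pick $j$ with $|w_j-u|<\delta/2$ and
$S(w_j)<S(u)+\delta$. If $R$ is unitary and $\|R-I\|\le\rho:=e^{-k\osc w_j/2}$, then
$\|R\|_{w_j}\le2$ by \eqref{order}, so that $RQ_{w_j}R^*\le4Q_{w_j}$. The top $r$
eigenvalues of $Q_{w_j}$ are $e^{-o(k)}$. Hence, for large $k$, the class of
$RQ_{w_j}R^*$ lies in $A_k^r(u,\delta)$. The group $U(N)$ is covered by
$(3/\rho)^{2N^2}$ balls of radius $\rho$ centered in $U(N)$. The set of such $R$
therefore has Haar measure at least $e^{-CkN^2}=e^{-o(m_k)}$, and
$$
\liminf_k m_k^{-1}\log\mu_k(A_k^r(u,\delta))\ge-S(u)-\delta.
$$
Let $\delta\to0$ and apply Corollary \ref{reduce}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nogo}]
If $w\le u$ in $\kcal$, then $a_w\le a_u$ by \eqref{order} and Lemma \ref{spectrum}.
So $S(w)\ge S(u)$ by \eqref{star}. Let $z_0$ be a maximum point of $u$, and let $f\le0$
be smooth with $f(z_0)=0$. For small $\ep>0$ we have $u+\ep f\in\kcal$ and
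$u+\ep f\le u$. Thus $\int fg_u\,d\nu\ge0$, and it follows that $g_u\le0$ almost
everywhere. Taking $f=1$ in the hypothesis gives $\int g_u\,d\nu=0$. So $g_u=0$ for
every $u$, and $S$ is constant because $\hcal$ is convex. The three functionals named
in the statement are nonconstant and have smooth Euler--Lagrange densities.
\end{proof}

\section{\label{HEAT}The heat kernel ensemble}

Under $\mu_k^t$ the eigenvectors of $P$ form a Haar distributed frame, independent of
the eigenvalues. We treat the two separately, beginning with the frame.

\begin{lem}\label{frame}
Let $\sigma_1,\dots,\sigma_\ell$ be a Haar distributed orthonormal frame in $\C^N$,
and let $Q$ be positive, with eigenvalues $q_1\ge\dots\ge q_N$. There is a constant $C$,
depending only on $\ell$, such that:
\begin{enumerate}
\item[(a)] $\Prob\big(\la Q^{-1}\sigma_j,\sigma_j\ra\le1\text{ for all }j\le\ell\big)
\le2(C^N\det Q)^\ell$;
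\item[(b)] if $Q\le1$, then
$\Prob\big(\la Q^{-1}\sigma_j,\sigma_j\ra\le CN/q_\ell\text{ for all }j\le\ell\big)
\ge\frac12(\det Q)^\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Obtain the frame by Gram--Schmidt from independent standard complex Gaussian vectors
$g_1,\dots,g_\ell$. Then $g_j=\sum_{i\le j}c_{ij}\sigma_i$, and the matrix $(c_{ij})$ is
independent of the frame.

The event $\sum|c_{ij}|^2\le2\ell N$ has probability at least $1/2$. On its
intersection with the event in (a), $|Q^{-1/2}g_j|^2\le2\ell^2N$ for every $j$. This
ellipsoid has volume $\pi^N(2\ell^2N)^N\det Q/N!$, and the Gaussian density is at most
$\pi^{-N}$. Since $N!\ge(N/e)^N$, this proves (a).

For (b), give the $g_j$ the covariance $Q$ instead, and use an eigenbasis of $Q$. The
first $\ell$ coordinates of the vectors $Q^{-1/2}g_j$ form a standard Gaussian
$\ell\times\ell$ matrix. With probability at least $1/2$, its smallest singular value is
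at least $C^{-1}$ and $\sum|Q^{-1/2}g_j|^2\le4\ell N$. In that case a unit vector
$\sigma=\sum b_jg_j$ has $|b|\le Cq_\ell^{-1/2}$. So
$|Q^{-1/2}\sigma|^2\le4\ell C^2N/q_\ell$. Finally, because $Q\le1$, the standard Gaussian
density is everywhere at least $\det Q$ times the density with covariance $Q$.
\end{proof}

In the rest of this section we drop the normalization $x_1=0$, as only the
differences $x_i-x_j$ matter. By Gangolli's formula (see \cite[\S3]{KZ}), the density
of the ordered logarithmic eigenvalues on the hyperplane $\sum x_j=0$ is proportional to
\begin{equation}\label{density}
e^{-|x|^2/4t}\prod_{i<j}(x_i-x_j)\sinh\frac{x_i-x_j}2 .
\end{equation}
Put $\xi_j=t(N+1-2j)$. Up to a constant factor, the product of hyperbolic sines is
$\det(e^{x_i\xi_j/2t})$. By the Harish-Chandra--Itzykson--Zuber formula,
\eqref{density} is then, on all of $\R^N$, proportional to the eigenvalue density of
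\begin{equation}\label{model}
X=\operatorname{diag}(\xi_1,\dots,\xi_N)+\sqrt{2t}\,G .
\end{equation}
This linear model is well known; see \cite{JO}. Under it $\sum x_j$ is independent of
the differences, so we may take $x_1\ge\dots\ge x_N$ to be the eigenvalues of $X$.

We have $|x_j-\xi_j|\le\sqrt{2t}\|G\|$. By the Hoffman--Wielandt inequality the map
$G\mapsto x$ is $\sqrt{2t}$-Lipschitz. Gaussian concentration therefore gives, for
$b\in\R^N$ and $s\ge0$,
\begin{equation}\label{conc}
\Prob\Big(\la b,x-\xi\ra\ge s+C\sqrt{tN}\sum|b_j|\Big)\le e^{-s^2/(4t|b|^2)}.
\end{equation}

From here on, $t=t_k$ and $m_k$ are as in Theorem \ref{main}, part (i) if $r=1$ and
part (ii) if $r=n+1$. Put $\gamma_1=0$ and $\gamma_r=\gamma\,r(r^2-1)/12$ for $r=n+1$.

\begin{lem}\label{gap}
For every $c\ge0$,
$$
\liminf_k\frac1{m_k}\log\Prob\big(x_1-x_r\le2,\ x_1-x_{r+1}\ge kc\big)
\ge-\frac{r\alpha c^2}4-\gamma_r .
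$$
\end{lem}

\begin{proof}
Let $X'$ be the lower right $(N-r)\times(N-r)$ block of $X$. With probability at least
$1/2$, its eigenvalues are at most $\xi_{r+1}+C_0\sqrt{tN}$. Put $\theta=2\sqrt{tN}$ if
$r=1$, and $\theta=1$ otherwise. Let $\bar\xi$ be the mean of $\xi_1,\dots,\xi_r$, and set
$$
y=\max\big(\bar\xi,\ \xi_{r+1}+C_0\sqrt{tN}+kc+2\theta\big).
$$
Suppose that, in addition, $\|X-(yI_r\oplus X')\|\le\theta$. Then $x_1,\dots,x_r$ are
within $\theta$ of $y$, and $x_{r+1}\le y-kc-\theta$. So the event in the lemma occurs.

This additional condition involves only the first $r$ rows of $G$, which are
independent of $X'$. They consist of at most $2rN$ orthonormal real coordinates. The
condition holds if each coordinate is within $\rho=\min(1,\theta/\sqrt{4rtN})$ of the
corresponding coordinate of the diagonal matrix $H$ with entries
$(y-\xi_j)/\sqrt{2t}$, $j\le r$. Translating a symmetric set by $H$ multiplies its
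Gaussian measure by at least $e^{-\|H\|^2_\HS/2}$. The probability is therefore at least
$(\rho/3)^{2rN}e^{-\|H\|_\HS^2/2}$, and
$$
\tfrac12\|H\|_\HS^2=\frac{r(y-\bar\xi)^2}{4t}+\frac{r(r^2-1)}{12}\,t .
$$
Since $0\le y-\bar\xi\le kc+C\sqrt{tN}+2$, the first term is at most
$$
\frac{rk^2c^2}{4t}+O\big(k\sqrt{N/t}+N+k/t\big)=\frac{rk^2c^2}{4t}+o(m_k).
$$
Here we used that $k^2/t$ and $kN$ are $O(m_k)$. Lastly, $\rho=1$ if $r=1$. If $r=n+1$,
then $N\log(1/\rho)=O(N\log(2+tN))=o(kN+t)=o(m_k)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first estimate the measure of the sets $A^r_k(u,\delta)$. Write
$\mu_k=\mu_k^{t_k}$ and $y_+=\max(y,0)$.

\begin{prop}\label{estimate}
For all $u\in\kcal$ and $\delta>0$,
\begin{align}
\liminf_k\frac{\log\mu_k(A_k^r(u,\delta))}{m_k}&\ge-r\,\ical(u)-\gamma_r,\label{LB}\\
\limsup_k\frac{\log\mu_k(A_k^r(u,\delta))}{m_k}&\le
-r\Big[\beta\,(J(u)-2\delta)+\frac\alpha4(\osc u-2\delta)_+^2\Big]-\gamma_r.\label{UB}
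\end{align}
\end{prop}

\begin{proof}
Put $Q=Q_u$, $c=\osc u$ and $A=A_k^r(u,\delta)$. Without the normalization, $A$ is the
event that $P\le e^{x_1+k\delta}Q$ and $x_1-x_r\le k\delta$.

For \eqref{LB}, intersect the event of Lemma \ref{gap} with that of Lemma
\ref{frame}(b) for $\ell=r$. The two are independent. On the intersection, by
\eqref{order},
$$
e^{-x_1}P\le\sum_{j\le r}\sigma_j\sigma_j^*+e^{-kc}\le(rCN/q_r+1)\,Q .
$$
By Lemma \ref{spectrum} the last factor is $e^{o(k)}$, so the intersection lies in $A$
for large $k$. The same lemma gives $(\det Q)^r=e^{-rkN(J(u)+o(1))}$, and \eqref{LB}
follows.

We turn to \eqref{UB}. On $A$ we have
\begin{equation}\label{vector}
\la Q^{-1}\sigma_j,\sigma_j\ra\le e^{x_1-x_j+k\delta}\qquad\text{for all }j.
\end{equation}
In particular, $A$ is contained in the event $F$ that
$\la Q^{-1}\sigma_j,\sigma_j\ra\le e^{2k\delta}$ for all $j\le r$. Lemma \ref{frame}(a),
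applied to $e^{2k\delta}Q$, gives
\begin{equation}\label{F}
\limsup_k m_k^{-1}\log\Prob(F)\le-r\beta\,(J(u)-2\delta).
\end{equation}
The event $F$ is independent of the eigenvalues, and it remains to account for these.
If $\alpha>0$ then $t=O(k/N)$, while if $\gamma_r>0$ then $kN=O(t)$. So at most one of
$\alpha$ and $\gamma_r$ is positive. If both vanish, \eqref{F} is the claim.

Suppose that $\gamma_r>0$. Let $b_j=2j-r-1$ for $j\le r$, and $b_j=0$ otherwise. Then
$\sum b_j=0$, $|b|^2=r(r^2-1)/3$ and $\la b,\xi\ra=-t|b|^2$. On the event
$x_1-x_r\le k\delta$ we have $\la b,x\ra=O(k)$. Both $k$ and $\sqrt{tN}$ are $o(t)$. By
\eqref{conc}, this event has probability at most $\exp(-t|b|^2/4+o(t))$. Together with
\eqref{F}, this proves \eqref{UB}.

Suppose now that $\alpha>0$. We may assume that $c>2\delta$, since otherwise \eqref{F}
suffices. Fix $0<\eta<(c-2\delta)/2$ and an integer $\ell\ge r$, and put
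$c'=c-\delta-2\eta$. By Lemma \ref{spectrum} there is $\kappa>0$, independent of $\ell$,
such that for large $k$
\begin{equation}\label{bottom}
q_i\le e^{-k(c-\eta)}\qquad\text{for at least }\kappa N\text{ indices }i.
\end{equation}
We choose a set $Z$ of $\ell$ indices greater than $r$, and consider the event
$$
D=\{x_1-x_r\le k\delta,\quad x_1-x_j\ge kc'\ \text{ for all }j\in Z\}.
$$

If $\beta=0$, let $Z$ consist of the last $\ell$ indices. On $A$ we have
$x_j\le x_1+k\delta+\log q_j$, so $A\subset D$ by \eqref{bottom}.

If $\beta>0$, let $Z=\{\ell+1,\dots,2\ell\}$. On $A\setminus D$ we have
$x_1-x_\ell<kc'$. By \eqref{vector}, the vectors $\sigma_1,\dots,\sigma_\ell$ then satisfy
$\la\tilde Q^{-1}\sigma_j,\sigma_j\ra\le1$, where
$$
\tilde Q^{-1}=\tfrac12\big(e^{-k(c-2\eta)}Q^{-1}+I\big).
$$
By \eqref{bottom}, $\det\tilde Q\le2^Ne^{-\eta\kappa kN}$. Lemma \ref{frame}(a) gives
\begin{equation}\label{exception}
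\limsup_k m_k^{-1}\log\Prob(A\setminus D)\le-\ell\eta\kappa\beta .
\end{equation}

In both cases $t\max Z=o(k)$. For $\beta>0$ this holds because $\max Z$ is fixed, and
for $\beta=0$ because $tN/k\to\beta/\alpha=0$. Also $\sqrt{tN}=O(\sqrt k)$. Let $b$ equal
$1$ on $\{1,\dots,r\}$, $-r/\ell$ on $Z$, and $0$ elsewhere. Then $|b|^2=r(1+r/\ell)$ and
$\la b,\xi\ra=o(k)$, while $\la b,x\ra\ge rk(c'-\delta)$ on $D$. By \eqref{conc},
\eqref{F} and independence,
$$
\limsup_k\frac{\log\Prob(F\cap D)}{m_k}\le
-r\beta\,(J(u)-2\delta)-\frac{r\alpha\,(c-2\delta-2\eta)^2}{4(1+r/\ell)} .
$$
Now $A\subset(F\cap D)\cup(A\setminus D)$. Let $\ell\to\infty$, which makes
\eqref{exception} negligible, and then let $\eta\to0$. This proves \eqref{UB}.
\end{proof}

Part (ii) of Theorem \ref{main} follows from Proposition \ref{estimate} with $r=n+1$
and Corollary \ref{reduce}, on letting $\delta\to0$. Taking $r=1$, we obtain in the
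same way that \eqref{action} holds for the weak distance, with $S=\ical$, at every
point of $\kcal$.

It remains to extend this to an arbitrary $u\in\tcal$. Let $v_j\in\hcal$ decrease to
$u$, as in (P2). Put $u_j=v_j-\sup v_j\in\kcal$ and $\delta_j=\sup v_j+1/j$. Then
$\delta_j\to0$ and $u_j\to u$ in $L^1$. Moreover $J(u_j)\to J(u)$, and
$\osc u_j\to\osc u$ because $\inf v_j$ decreases to $\inf u$. Any ball $B$ about $u$
contains a ball about $u_j$ for all large $j$. Therefore
$$
\liminf_k m_k^{-1}\log\mu_k(B)\ge-\lim_j\ical(u_j)=-\ical(u).
$$

In the other direction, $\sup(u-u_j)<\delta_j$. By (P1) there is a ball $B_j$ about $u$
in $\tcal$ all of whose elements are at most $u_j+\delta_j$. By \eqref{sup} and
\eqref{dictionary}, for large $k$ every $P$ whose metric lies in $B_j$ belongs to
$A^1_k(u_j,2\delta_j)$. So \eqref{UB} gives
$$
\limsup_k m_k^{-1}\log\mu_k(B_j)\le
-\beta\,(J(u_j)-4\delta_j)-\frac\alpha4(\osc u_j-4\delta_j)_+^2 ,
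$$
and the right hand side tends to $-\ical(u)$ as $j\to\infty$.

Thus \eqref{action} holds with $S=\ical$ at every point of $\tcal$. By
\cite[Theorem 4.1.11]{DZ}, $\ical$ is lower semicontinuous, and the large deviations
bounds hold for open sets and for compact sets. Since $\tcal$ is compact, this is the
full LDP with a good rate function. The proof of Theorem \ref{main} is complete. \qed

\end{document}
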